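\documentclass{article}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newcommand{\lin}{\multimap}
\newcommand{\lam}{\lambda}
\newcommand{\vdashEAL}{\vdash_{\mathsf{EAL}}}
\newcommand{\FV}{\mathtt{FV}}
\newcommand{\Alg}{\mathscr{S}}
\newcommand{\Proc}{\mathscr{P}}
\newcommand{\Unif}{\mathscr{U}}
\newcommand{\Contr}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bang}{\mathord{!}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Counting Boxes:\\
A Short Correctness Proof of Type Inference\\ for Elementary Affine Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Lamping's algorithm~\cite{Lamping} evaluates $\lam$-terms without duplicating
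redexes, at the price of some bookkeeping that decides how two sharing nodes
(\emph{fans}) interact. Asperti~\cite{Asperti} observed that the bookkeeping can
be dropped for terms typeable in Elementary Affine Logic (EAL). To recognize these
terms, Coppola and Martini~\cite{CM} gave an algorithm $\Alg$ that turns a simply
typed term into a parametric type, a parametric basis and a system of linear
constraints. Their main theorem~\cite[Theorem~5]{CM} says that the solutions of the
system give exactly the EAL typings of the term. We give a short, self-contained
proof of this theorem, for their algorithm and their sequent calculus.

The algorithm has one unknown for each possible box, and the difficulty is that a
solution may select boxes that overlap without being nested. The original proof
repairs such a solution by breaking and fusing boxes. It also goes through a natural
deduction system with its own terms, seven reduction rules, subject reduction and an
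analysis of normal forms.

We need none of this. We record only the \emph{level} of each node of the term, the
number of boxes that contain it, and we write every type as it is seen from outside
all boxes: $A$ at level $d$ becomes $\bang^dA$. We call these data a
\emph{levelling}. Two direct inductions show that a judgement is derivable iff it has
a levelling (Section~\ref{sec:levellings}). A solution of the constraints gives a
levelling by adding up its boxes, overlapping or not. A levelling gives a solution by
taking as boxes the connected components of the sets of nodes of level at least $k$
(Section~\ref{sec:main}).

Two sentences of~\cite{CM} have to be read in the sense in which its proofs use them.
We point them out in Remarks~\ref{rem:graph} and~\ref{rem:alg}, and the Appendix shows
that the theorem is false if either is taken literally.

The closest earlier work, and the simplest argument of this kind that we know, is by
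Baillot and Terui~\cite{BT}; it is extended to a polymorphic light logic
in~\cite{ABT}. They prove the analogous theorem for a different, polynomial time
algorithm, so their proof does not cover the constraints of $\Alg$. They rewrite
derivations into a restricted form, encode them as terms with opening and closing
doors, and rebuild each box by matching its doors. For the agreement of their type
system with that of Coppola and Martini they appeal to the canonical forms of Coppola
and Ronchi della Rocca~\cite{CR}. Our conditions on levellings are in substance their
typing, bracketing and scope conditions, with the doors summed along each branch. The
gain is in the proof. With types seen from outside, a cut is plain grafting, so no
derivation is ever rewritten. Derivations are rebuilt one cut at a time, so there are
no doors to match and no auxiliary calculus.

Levels themselves are an old device; see Guerrini, Martini and Masini~\cite{GMM} and
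Baillot and Mazza~\cite{BM}. They also appear in the proof of the superimposing
lemma~\cite[Lemma~9]{CM}, which pictures boxes settling into layers and notes that the
level plus the number of exponentials is constant along an edge. We take that invariant
as our definition.

\section{Elementary Affine Logic}
\label{sec:eal}

Formulas are given by $A::=\alpha\mid A\lin A\mid\bang A$. We write $|A|$ for the
number of leading $\bang$'s of $A$, and $\overline A$ for its \emph{erasure}, the
simple type obtained by deleting every $\bang$ and reading $\lin$ as $\to$. A basis
assigns formulas to finitely many distinct variables. The rules are in
Figure~\ref{fig:eal}.

\begin{figure}[ht]
\[
\begin{array}{c}
\dfrac{}{x:A\vdash x:A}\;ax
\qquad
\dfrac{\Gamma\vdash N:A\qquad x:A,\Delta\vdash M:B}
      {\Gamma,\Delta\vdash M\{N/x\}:B}\;cut
\\[3ex]
\dfrac{\Gamma\vdash M:B}{\Gamma,x:A\vdash M:B}\;weak
\qquad
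\dfrac{\Gamma,x_1:\bang A,x_2:\bang A\vdash M:B}
      {\Gamma,z:\bang A\vdash M\{z/x_1,z/x_2\}:B}\;contr
\\[3ex]
\dfrac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lam x.M:A\lin B}\;{\lin}R
\qquad
\dfrac{\Gamma\vdash N:A\qquad x:B,\Delta\vdash M:C}
      {\Gamma,f:A\lin B,\Delta\vdash M\{(f\ N)/x\}:C}\;{\lin}L
\\[3ex]
\dfrac{x_1:A_1,\ldots,x_n:A_n\vdash M:B}
      {x_1:\bang A_1,\ldots,x_n:\bang A_n\vdash M:\bang B}\;\bang
\end{array}
\]
\caption{The sequent calculus for EAL.}
\label{fig:eal}
\end{figure}

The \emph{nodes} of a term are its subterm occurrences, arranged in the syntax tree
with the root on top. Abstractions and applications are \emph{compound}. Bound
variables are always distinct from one another and from the free ones. A variable is
\emph{repeated} if it has at least two occurrences.

\begin{definition}\label{def:typing}
$\Gamma\vdashEAL M:C$ means that $\Gamma\vdash M:C$ has a derivation that shares only
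variables: no $cut$ or ${\lin}L$ in it substitutes a compound term for a repeated
variable. Such a derivation is \emph{initial} if it uses contraction only to merge the
occurrences of a variable, either just before abstracting that variable or at the very
end.
\end{definition}

\begin{remark}\label{rem:graph}
Coppola and Martini state the restriction on the sharing graph of the derivation, which
has a fan for each contraction. In the form used in the proof of their main theorem, it
says that no fan faces the root of a compound subterm. This defines the same relation
$\vdashEAL$. Indeed, the wire of a repeated variable enters a fan, and a substitution
plugs the root of the substituted term into that wire, so their condition implies ours.
Conversely, by Lemmas~\ref{lem:to} and~\ref{lem:from}, whenever $\Gamma\vdashEAL M:C$
there is an initial derivation, and its fans lead only to binders and free variables.
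\end{remark}

\section{Type inference}
\label{sec:typeinf}

The input of the algorithm is a term $M$ with a simple type derivation. We view the
latter as a \emph{simple typing} $\sigma$, which assigns a simple type to every variable
and every node according to the usual rules. The algorithm computes with
\emph{general types}
\[
\Theta::=\bang^e\alpha\mid\bang^e(\Theta\lin\Theta),
\]
where each exponent $e$ is a possibly empty sum of unknowns. We identify
$\bang^e\bang^{e'}\Theta$ with $\bang^{e+e'}\Theta$, and write $|\Theta|$ for the outer
exponent. An assignment $X$ of natural numbers to the unknowns turns $\Theta$ into a
formula $X(\Theta)$.

\subsection{An example}

Consider $\lam k.(x\ y)$, adapted from~\cite[Section~1]{CM}. The variables $x$ and $y$
receive the types $\bang^{p_1}(\bang^{p_2}\alpha\lin\bang^{p_3}\beta)$ and
$\bang^{p_4}\alpha$, and the application requires $p_1=0$ and $p_4-p_2=0$. The algorithm
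puts $b_1$ boxes around $(x\ y)$, gives the abstraction the type
$\bang^{p_5}\gamma\lin\bang^n\beta$, and records $b_1+p_3-n=0$. It then puts $b_2$ boxes
around the whole term, and $c$ boxes around the abstraction with $(x\ y)$ left outside.
On account of the latter it changes the last equation into $b_1+p_3-n-c=0$. The solution
with $p_3=c=1$ and all other unknowns zero gives
\[
x:\alpha\lin\bang\beta,\ y:\alpha\ \vdash\ \lam k.(x\ y):\bang(\gamma\lin\beta).
\]
The changed equation can be written $(b_1+b_2)+p_3=(b_2+c)+n$. The application lies in
$b_1+b_2$ boxes and the abstraction in $b_2+c$. So the equation says that the two nodes
agree on the type of the body, as seen from outside all boxes. Lemma~\ref{lem:meaning}
will show that every equation has a meaning of this kind.

\subsection{The full algorithm}
\label{sec:alg}

There are three auxiliary functions.
\begin{itemize}
\item $\Proc(\tau)$ is the general type with erasure $\tau$ and a fresh unknown as each
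exponent.
\item $\Unif(\Theta,\Theta')$ equates the corresponding exponents of two general types
with the same erasure. Its first equation is $|\Theta|-|\Theta'|=0$.
\item $\Contr(\Theta_1,\ldots,\Theta_h)$ is empty if $h=1$. Otherwise it equates the
corresponding exponents of all the $\Theta_i$, and requires $|\Theta_1|\ge1$.
\end{itemize}

The algorithm treats each node $N$ after its children, recording constraints as it goes.
It computes a general type $\Theta_N$, a \emph{base} with one general type for each free
variable occurrence of $N$, and a set $K(N)$ of \emph{slices}. A slice is a set of
application nodes, each of which has a designated constraint, its \emph{head equation}.
Let $K^+(N)$ be $K(N)\cup\{\{N\}\}$ if $N$ is an application, and $K(N)$ otherwise.

\paragraph{Boxing.}
Boxing a variable does nothing. To box a compound node $N$, take a fresh unknown
$c=c_{N,s}$ for each $s\in K(N)$ in turn, and
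\begin{itemize}
\item prefix $\bang^c$ to the current type of $N$, and to the base entry of each
occurrence that lies in no member of $s$;
\item subtract $c$ from the left side of the head equation of each member of $s$.
\end{itemize}
We write $\widehat\Theta_N$ for the type after boxing, and keep $\Theta_N$ for the type
before.

\paragraph{Variable.}
If $N$ is an occurrence of $x$, then $\Theta_N=\Proc(\sigma(x))$. This is also the only
entry of the base, and $K(N)=\{\emptyset\}$.

\paragraph{Application.}
If $N=(P\ Q)$, box $Q$ and write $\Theta_P=\bang^e(\Phi_N\lin\Psi_N)$. Record $e=0$, the
head equation of $P$. Record $\Unif(\widehat\Theta_Q,\Phi_N)$, whose first equation is
the head equation of $Q$. Take the union of the two bases, and let
\[
\Theta_N=\Psi_N,\qquad K(N)=\{s\cup t\mid s\in K^+(P),\ t\in K^+(Q)\}.
\]

\paragraph{Abstraction.}
If $N=\lam x.P$, box $P$ and define $\Phi_N$ and $\Psi_N$ as follows.
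\begin{itemize}
\item If $x$ occurs, remove its entries from the base, record $\Contr$ of them, and let
$\Phi_N$ be the first of them. Otherwise $\Phi_N=\Proc(\sigma(x))$.
\item If $x$ does not occur and $P$ is an application, $\Psi_N$ is $\widehat\Theta_P$
with its outer exponent replaced by a fresh unknown $n_N$. In this case record
$|\widehat\Theta_P|-n_N=0$, the head equation of $P$. Otherwise
$\Psi_N=\widehat\Theta_P$.
\end{itemize}
Then let
\[
\Theta_N=\Phi_N\lin\Psi_N,\qquad
K(N)=\{s\in K^+(P)\mid x\text{ is free in no member of }s\}.
\]

\paragraph{Output.}
After treating $M$, box it. For each free variable, record $\Contr$ of its entries and
keep only the first entry. The output $\Alg(M,\sigma)=\langle\Theta,\cB,\cA\rangle$
consists of $\widehat\Theta_M$, the resulting base, and all the constraints.

\begin{remark}\label{rem:alg}
This is the algorithm of~\cite[Section~2.2]{CM} in shorter notation. There the derivation
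$\sigma$ is left implicit, and only the type of $M$ is displayed. A member of a slice is
called a critical point, and is stored as its head equation together with its list of
free variable occurrences. The unknown called $b$ there is our $c_{N,\emptyset}$.
Admitting the empty slice and using $K^+$ merges the three abstraction rules, merges the
four application rules, and turns the product union into the formula above. Finally, an
abstraction $\lam x$ discards a slice when $x$ is in \emph{some} of its lists, as
\cite[Lemma~7]{CM} requires, although \cite[Notation~2]{CM} says ``every''.
\end{remark}

\section{Properties of the type inference algorithm}

We first characterize $\vdashEAL$ by levellings, and then compare levellings with the
solutions of the constraints.

\subsection{Levellings}
\label{sec:levellings}

\begin{definition}
A \emph{levelling} of $M$ assigns a formula $T(x)$ to each variable, free or bound, a
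formula $T(N)$ to each node, and a level $\ell(N)\in\mathbb N$ to each compound node.
Every occurrence of $x$ has the formula $T(x)$. Write $\ell(\lam x)$ for the level of the
abstraction binding $x$, with $\ell(\lam x)=0$ if $x$ is free in $M$. We require:
\begin{description}
\item[(L1)] for each compound node $N$, of level $d$, there are $A_N$ and $B_N$ such that
\[
\begin{array}{llll}
T(P)=\bang^d(A_N\lin B_N), & T(Q)=\bang^dA_N, & T(N)=\bang^dB_N & \text{if }N=(P\ Q),\\[.5ex]
T(N)=\bang^d(A_N\lin B_N), & T(x)=\bang^dA_N, & T(P)=\bang^dB_N & \text{if }N=\lam x.P;
\end{array}
\]
\item[(L2)] if $x$ is free in the compound node $N$, then $\ell(N)\ge\ell(\lam x)$;
\item[(L3)] if $x$ is repeated, then $|T(x)|>\ell(\lam x)$.
\end{description}
It is a levelling \emph{of} $\Gamma\vdash M:C$ if $T(M)=C$ and $x:T(x)$ is in $\Gamma$ for
all $x\in\FV(M)$.
\end{definition}

\begin{lemma}\label{lem:to}
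If $\Gamma\vdashEAL M:C$, then $\Gamma\vdash M:C$ has a levelling.
\end{lemma}
\begin{proof}
By induction on the derivation. The cases $ax$ and $weak$ are trivial. For $contr$ keep the
levelling; (L3) holds for $z$ because $z$ is free and its formula begins with $\bang$. For
${\lin}R$ give the new node level $0$ and put $T(x)=A$; then $\ell(\lam x)$ is still $0$.
For the rule $\bang$, prefix a $\bang$ to every formula and add $1$ to the level of every
compound node.

For $cut$, if $x$ does not occur in $M$ or $N$ is a variable, keep the levelling of $M$,
renaming $x$ if necessary. Otherwise $x$ occurs exactly once. Graft the levelling of $N$ at
that occurrence, which preserves (L1) since $T(N)=A=T(x)$. The free variables of $N$ remain
free and gain no occurrences, so (L2) and (L3) are preserved too. For ${\lin}L$, extend the
levelling of $N$ to $(f\ N)$, with level $0$ at the root and $T(f)=A\lin B$, and proceed as
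for $cut$.
\end{proof}

\begin{lemma}\label{lem:from}
If $\Gamma\vdash M:C$ has a levelling, then it has an initial derivation.
\end{lemma}
\begin{proof}
By induction on the weight $\sum(1+\ell(N))$, summed over the compound nodes. We may assume
that each variable of $\Gamma$ occurs exactly once in $M$. Indeed, renaming the free
occurrences apart and dropping the unused declarations keeps the weight, and the given
judgement is recovered by weakenings followed by contractions, which (L3) permits. If $M$ is
a variable, use $ax$. Otherwise there are three cases.

\emph{No compound node has level $0$.} By (L1) every $T(N)$ and every $T(x)$ begins with
$\bang$. Remove that $\bang$ and lower all levels by $1$. The result is a levelling, since no
free variable is repeated. Apply the inductive hypothesis and the rule $\bang$.

\emph{The root has level $0$.} The levelling restricts to the children of the root. If
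$M=\lam x.P$, apply the inductive hypothesis to $\Gamma,x:A_M\vdash P:B_M$ and use
${\lin}R$. If $M=(P\ Q)$, the inductive hypothesis gives $\Gamma_1\vdash P:A_M\lin B_M$ and
$\Gamma_2\vdash Q:A_M$, where $\Gamma=\Gamma_1,\Gamma_2$. From the second, an axiom and
${\lin}L$ give $\Gamma_2,f:A_M\lin B_M\vdash(f\ Q):B_M$. Cut this with the first.

\emph{The root has positive level, and some node has level $0$.} Let $N$ be a topmost node of
level $0$. The abstractions above $N$ have positive level, so by (L2) none of them binds a
variable of $N$. Hence $M=M'\{N/z\}$, where $M'$ has a fresh variable $z$ in place of the node
$N$. With $T(z)=T(N)$, the levelling restricts to $N$ and to $M'$, and both have smaller
weight. Apply the inductive hypothesis to both, and cut.

We have substituted only for variables that occur once. In the judgements given to the
inductive hypothesis, the only free variable that can be repeated is the $x$ about to be
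abstracted. So the derivation is initial.
\end{proof}

By (L1), the erasure $\overline T$ of a levelling is a simple typing. It need not be the one
given to the algorithm, but it can be adjusted.

\begin{lemma}\label{lem:shape}
Let $(T,\ell)$ be a levelling and $\sigma$ a simple typing of $M$. There is a levelling
$(T',\ell)$ with erasure $\sigma$ such that $T'=T$ wherever $\overline T=\sigma$.
\end{lemma}
\begin{proof}
For a formula $F$ and a simple type $\tau$, define a formula $F[\tau]$ with erasure $\tau$. If
$F=\bang^d(A\lin B)$ and $\tau=\tau_1\to\tau_2$, let
$F[\tau]=\bang^d(A[\tau_1]\lin B[\tau_2])$. Otherwise let $F[\tau]=\bang^{|F|}\tau$, reading
$\to$ as $\lin$. This operation preserves $|F|$, commutes with prefixing $\bang$, and satisfies
$F[\overline F]=F$. So $T'(u)=T(u)[\sigma(u)]$, for all nodes and variables $u$, satisfies
(L1)--(L3) and is as required.
\end{proof}

\subsection{Completeness and soundness}
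\label{sec:main}

Fix a run $\Alg(M,\sigma)=\langle\Theta,\cB,\cA\rangle$. A nonempty connected set $R$ of nodes
of $M$ has a highest node, its \emph{top}. Its \emph{exits} are the nodes outside $R$ whose
parent is in $R$.

\begin{definition}
A nonempty connected set $R$ of nodes is a \emph{box} if
\begin{description}
\item[(B1)] its top is compound and is not the function part of an application;
\item[(B2)] its exits are applications;
\item[(B3)] if it contains the binder of $x$, it contains every node in which $x$ is free.
\end{description}
\end{definition}

\begin{lemma}\label{lem:boxes}
The unknowns created by boxing correspond bijectively to the boxes: $c=c_{N,s}$ corresponds to
the box $R_c$ with top $N$ and set of exits $s$.
\end{lemma}
\begin{proof}
The compound nodes that get boxed are those allowed by (B1), and each is boxed once. A connected
set with top $N$ is determined by its exits, which may be any pairwise disjoint proper subterms
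of $N$. A variable is free in every node on the way down from its binder to one of its
occurrences, so (B3) says that no exit has a free variable bound within $N$. It remains to see
that $K(N)$ consists of all sets of pairwise disjoint applications properly inside $N$, none of
which has a free variable bound within $N$. This follows by induction on $N$ from the three
clauses for $K$, because the part of such a set inside a child $P$ is either $\{P\}$ or a set
of the same kind for $P$.
\end{proof}

Define the symbolic level and the symbolic type of a node $N$ by
\[
\sL(N)=\sum_{c\,:\,N\in R_c}c,\qquad\sT(N)=\bang^{\sL(N)}\Theta_N .
\]
For a variable $x$ bound by $N$, let $\sL(\lam x)=\sL(N)$ and $\sT(x)=\bang^{\sL(N)}\Phi_N$. For
$x$ free in $M$, let $\sL(\lam x)=0$ and let $\sT(x)$ be the symbolic type of its first
occurrence.

\begin{lemma}\label{lem:meaning}
We have $\Theta=\sT(M)$ and $\cB=\{x:\sT(x)\mid x\in\FV(M)\}$. An assignment solves $\cA$ iff it
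satisfies
\begin{description}
\item[(E1)] $\sT(P)=\bang^{\sL(N)}(\Phi_N\lin\Psi_N)$ and $\sT(Q)=\bang^{\sL(N)}\Phi_N$, for each
$N=(P\ Q)$;
\item[(E2)] $\sT(P)=\bang^{\sL(N)}\Psi_N$, for each $N=\lam x.P$;
\item[(E3)] $\sT(v)=\sT(x)$, for each occurrence $v$ of a variable $x$;
\item[(E4)] $|\sT(x)|>\sL(\lam x)$, for each repeated variable $x$.
\end{description}
Moreover, every assignment satisfies (E2) when there is no unknown $n_N$, and (E3) when $v$ is
the first occurrence of $x$.
\end{lemma}
\begin{proof}
Let $\sL$ and $\sT$ evolve during the run, counting only the unknowns created so far. Boxing
prefixes $\bang^c$ to the type of the top of $R_c$ and to the base entries of the occurrences in
$R_c$. So the types and base entries that a rule receives are always given by $\sT$. This proves
the claims on $\Theta$ and $\cB$. It also shows that the output step, which follows all boxing,
records (E3) and (E4) for the free variables.

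When a compound node $N$ is treated, $\sL(N)$ is still $0$. So the constraints recorded then say
exactly the instances of (E1)--(E4) that concern $N$ and the variable it binds, if any. The
instances in the last sentence of the lemma are the definitions of $\Psi_N$ and $\Phi_N$. A head
equation compares the outer exponents in an instance of (E1) or (E2), in the form
$\text{left}-\text{right}=0$.

We check that this correspondence survives the creation of a later unknown $c$. Condition (E4)
says $|\Phi_N|\ge1$ and is unaffected. Each equation has $\sT(u)$ on the left, for some node $u$
below $N$, and the prefix $\bang^{\sL(N)}$ on the right. The nodes above the top of $R_c$ have
not been treated yet, so $u\in R_c$ implies $N\in R_c$. If both nodes or neither are in $R_c$,
the two sides change equally, and the algorithm leaves the constraints of this equation alone.
Suppose $N\in R_c$ and $u\notin R_c$. By (B3) the equation is not (E3). So $u$ is a child of $N$
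and an exit of $R_c$; in the case of (E2), conditions (B2) and (B3) show that $n_N$ exists. Only
the right side gains $\bang^c$, and this is exactly the case in which the algorithm subtracts $c$
from the head equation of $u$.
\end{proof}

\begin{theorem}[Completeness]\label{th:complete}
For every levelling $(T,\ell)$ of $M$ with erasure $\sigma$, there is a solution $X$ of $\cA$ with
$X(\Theta)=T(M)$ and $X(\cB)=\{x:T(x)\mid x\in\FV(M)\}$.
\end{theorem}
\begin{proof}
Give each variable occurrence the level of its parent, or $0$ if it is the root. For $k\ge1$, we
claim that every connected component of $\{N\mid\ell(N)\ge k\}$ is a box.

Let $P$ be a child of $N$. By (L1), $|T(P)|\ge\ell(P)$, with equality if $P$ is an abstraction.
Also $|T(P)|\ge\ell(N)$, with equality if $P$ is a function part. So from $N$ to $P$ the level
cannot rise if $P$ is a function part or a variable, which gives (B1). It cannot fall if $P$ is an
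abstraction or a variable, which gives (B2). The binder of $x$ and the nodes in which $x$ is free
form a connected set, on which $\ell\ge\ell(\lam x)$ by (L2). This gives (B3).

For each boxing unknown $c$, let $X(c)$ be the number of $k\ge1$ for which $R_c$ is such a
component. A node $N$ lies in one component for each $k\le\ell(N)$ and in none for larger $k$. So
Lemma~\ref{lem:boxes} gives
\[
X(\sL(N))=\ell(N).
\]
The other unknowns come from $\Proc$ or are of the form $n_N$, and can be chosen independently.
Choose them so that $\bang^{\ell(v)}X(\Theta_v)=T(v)$ for each variable occurrence $v$, that
$X(\Phi_N)=A_N$ for each abstraction $N$ whose variable does not occur, and that $X(n_N)=|B_N|$.
This is possible because $\overline T=\sigma$ and $|T(v)|\ge\ell(v)$.

We show by induction on $N$ that $X(\sT(N))=T(N)$, and that $X(\Phi_N)=A_N$ and $X(\Psi_N)=B_N$ if
$N$ is compound. Variable occurrences are settled by the choice of $X$. For compound $N$, the first
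equality follows from the other two by (L1).
\begin{itemize}
\item If $N=(P\ Q)$, strip the leading $\bang$'s from $X(\sT(P))=T(P)$. This leaves
$X(\Phi_N\lin\Psi_N)=A_N\lin B_N$.
\item Let $N=\lam x.P$. Then $X(\Phi_N)=A_N$, either by choice or by (E3) for the first occurrence
of $x$. If there is no $n_N$, then (E2) gives $X(\Psi_N)=B_N$. Otherwise $X(\Psi_N)$ and $B_N$
differ from $T(P)$ only in their leading $\bang$'s, and they have equally many.
\end{itemize}
It follows that $X(\sT(x))=T(x)$ for every variable. Hence (E1)--(E4) hold under $X$, because
$(T,\ell)$ is a levelling, and Lemma~\ref{lem:meaning} concludes the proof.
\end{proof}

\begin{theorem}[Soundness]\label{th:sound}
For every solution $X$ of $\cA$, the judgement $X(\cB)\vdash M:X(\Theta)$ has a levelling.
\end{theorem}
\begin{proof}
Take $T=X(\sT)$, $\ell=X(\sL)$, $A_N=X(\Phi_N)$ and $B_N=X(\Psi_N)$, and use
Lemma~\ref{lem:meaning}. By (E3), each occurrence of $x$ has the formula $T(x)$. Condition (L1)
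consists of (E1), (E2) and the definition of $\sT$, and (L3) is (E4). If a bound variable $x$ is
free in $N$, then by (B3) every summand of $\sL(\lam x)$ is a summand of $\sL(N)$. This gives (L2).
\end{proof}

The statement in~\cite{CM} does not specify the simple type derivation on which the algorithm is
run. We prove that the choice does not matter.

\begin{theorem}[Main theorem]\label{th:main}
For a $\lam$-term $M$, a basis $\Gamma$ and a formula $C$, the following are equivalent.
\begin{enumerate}
\item $\Gamma\vdashEAL M:C$.
\item For some simple typing $\sigma$ with $\sigma(M)=\overline C$, the output
$\Alg(M,\sigma)=\langle\Theta,\cB,\cA\rangle$ admits a solution $X$ of $\cA$ with
$X(\cB)\subseteq\Gamma$ and $X(\Theta)=C$.
\item The judgement $\overline\Gamma\vdash M:\overline C$ has a simple typing, and for each of its
simple typings the output admits such a solution.
\end{enumerate}
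\end{theorem}
\begin{proof}
($1\Rightarrow3$) Lemma~\ref{lem:to} gives a levelling of $\Gamma\vdash M:C$, whose erasure is a
simple typing of $\overline\Gamma\vdash M:\overline C$. For any simple typing $\sigma$ of this
judgement, Lemma~\ref{lem:shape} gives a levelling of $\Gamma\vdash M:C$ with erasure $\sigma$.
Apply Theorem~\ref{th:complete}.

($3\Rightarrow2$) is trivial.

($2\Rightarrow1$) The levelling of Theorem~\ref{th:sound} is a levelling of $\Gamma\vdash M:C$.
Apply Lemma~\ref{lem:from}.
\end{proof}

\begin{corollary}
Let $\sigma$ be any simple typing of $M$. Then $M$ has an EAL type from some basis iff the
constraints of $\Alg(M,\sigma)$ are solvable. Hence EAL typeability is decidable.
\end{corollary}
\begin{proof}
One direction is Lemma~\ref{lem:to}, Lemma~\ref{lem:shape} and Theorem~\ref{th:complete}. The other
is Theorem~\ref{th:sound} and Lemma~\ref{lem:from}. A term with no simple typing has no levelling,
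and both simple typeability and the solvability of linear constraints over $\mathbb N$ are
decidable.
\end{proof}

\section{Conclusions}

The output of $\Alg$ depends on its boxing unknowns, of which there may be exponentially many, only
through the sums $\sL(N)$, one for each node. This is why overlapping boxes need no repair. The proof
also gives a normal form for derivations. By Lemmas~\ref{lem:to} and~\ref{lem:from}, every typing has
a derivation whose contractions come just before an abstraction or at the end, a fact for which
\cite[Remark~1]{CM} refers to the canonical forms of~\cite{CR}.

\appendix
\section{Appendix}

The two examples below justify the readings adopted in Remarks~\ref{rem:graph}
and~\ref{rem:alg}. They are not used in the proof. Here $o$ is an atom.

\paragraph{Fans facing abstractions.}
The wording of~\cite[Definition~1]{CM} forbids only the fans that face an application. The
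discussion before it, and the proof of the main theorem, also forbid sharing an abstraction. This
is necessary. Let $D=\bang(o\lin o)$ and $H=\lam u.(g\ y)$. From $v:\bang o\vdash\lam u.v:D$, the
rule ${\lin}L$ gives $y:o,\ g:o\lin\bang o\vdash H:D$. A cut with
$f:D\lin D\lin o,\ k:D\vdash((f\ k)\ k):o$ gives
\[
y:o,\ g:o\lin\bang o,\ f:D\lin D\lin o\ \vdash\ ((f\ H)\ H):o .
\]
The only fan faces the abstraction $H$. The algorithm cannot return this typing, because $g$ is
repeated and $\Contr$ forces its type to begin with $\bang$.

\paragraph{Slices under an abstraction.}
Suppose that $\lam x$ discarded only the slices having $x$ in every list. In
$M=\lam x.((g\ x)\ (h\ y))$, the slice $s=\{(g\ x),(h\ y)\}$ would then survive the abstraction.
There would be a solution with $c_{M,s}=1$ and all other boxing unknowns zero, giving
\[
g:o\lin\bang(o\lin o),\ h:o\lin\bang o,\ y:o\ \vdash\ M:\bang(o\lin o).
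\]
In a levelling of this judgement, (L1) forces $\ell(M)=1$ and $\ell((g\ x))=0$, which contradicts
(L2). By Lemma~\ref{lem:to}, it is not an EAL typing.

\end{document}
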